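\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\def\x{\boldsymbol{x}}
\def\y{\boldsymbol{y}}
\def\u{\boldsymbol{u}}
\def\v{\boldsymbol{v}}
\def\w{\boldsymbol{w}}
\def\ii{\mathrm{i}}
\def\ep{\epsilon}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\OO{\mathcal{O}}
\def\ds{\displaystyle}

\begin{document}

\title{Half-turn symmetric alternating sign matrices and exact local statistics at the centre}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weighted sums of half-turn symmetric alternating sign matrices (HTSASMs) are well understood under a free-fermion condition, which excludes ordinary enumeration. Here we dispense with that condition and count HTSASMs having an arbitrary pattern in a central window. The partition function is a finite sum of products of two determinants, with coefficients independent of the order $N$ of the matrix. For uniformly random HTSASMs we deduce that the probability of every central pattern is a polynomial in one explicit product, with coefficients rational in $N$ on each residue class modulo $4$. It converges to a polynomial in $\sqrt3/\pi$ with rational coefficients. We also find the local limit when each symmetric pair of entries $-1$ has weight $\xi$, for all $0<\xi<4$ outside an explicit countable set.
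\end{abstract}

\section{Introduction}
\label{sec:in}

An alternating sign matrix (ASM) is a square array of entries $0$, $1$ and $-1$ whose non-zero entries alternate along every row and column, beginning and ending with $1$. Those fixed by a half-turn (HTSASMs) were used by Okada~\cite{Okada1} to deform Weyl's denominator formula. Hamel and King~\cite{HK} and Brubaker and Schultz~\cite{BS} extended this to identities of the type found by Tokuyama~\cite{Tok}: a change of boundary conditions multiplies the weighted sum by a deformed group character. These results rest on a free-fermion condition on the weights, which turns the matrices into non-intersecting lattice paths. The uniform weighting does not satisfy it.

For general weights Kuperberg~\cite{Kup} showed that the sum over all HTSASMs of even order is a product of two determinants. Much less is known about individual entries. Calculating correlation functions in the bulk of the corresponding six-vertex model is a long-standing problem~\cite{KP}. There are determinant formulae next to the boundary~\cite{BPZ}, and multiple integrals whose dimension grows with the distance from it~\cite{CDP}. Recent work on unrestricted ASMs has settled the enumeration with a frozen corner~\cite{Li}, the edge fluctuations~\cite{Liao} and the limit shape~\cite{BO}. For entries deep inside a uniformly random HTSASM, the only exact result known to us is that of Razumov and Stroganov~\cite{RS}: in odd order $N$ the central entry is $\pm1$ with probability $\frac12\pm\frac1{2N}$. Stroganov~\cite{St2} called this the $1/N$ phenomenon, and an analogue for diagonal symmetries was proved in~\cite{BFK}.

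Here we treat all central patterns, of every size and in both parities. Their probabilities are governed by the single sequence
\begin{equation}\label{eqn-omega}
\omega_N=\prod_{1\le j\le N/4}\frac{(2j-1)^2(9j^2-1)}{j^2(6j-5)(6j-1)},
\qquad \lim_{N\to\infty}\omega_N=\frac{3\sqrt3}{\pi}.
\end{equation}
For example, if $e$ is one of the four central entries of a uniformly random HTSASM of even order $N$, then
\begin{equation}\label{eqn-entry}
\PP(e=0)=\frac{2+\omega_N}{6},\qquad
\PP(e=\pm1)=\frac{4-\omega_N}{12}\pm\frac{3N}{8(N^2-1)} .
\end{equation}
All limiting probabilities lie in $\QQ[\sqrt3/\pi]$, as they do for uniform lozenge tilings of the plane~\cite{Ken}, although the weights are not free-fermionic. The half-turn symmetry and the central position of the window are both essential to the method, and we make no claim about unrestricted ASMs.

The starting point is a substitute for Tokuyama's factorisation that holds for all weights: changing the boundary conditions at the centre replaces Kuperberg's product by a sum of a bounded number of such products. Its proof uses Korepin's recurrences~\cite{Kor} and a wheel condition of the kind surveyed in~\cite{ZJ2}. Cutting lines into halves with independent parameters is borrowed from the theory of the infinite lattice~\cite{JM}, where a different reduction of correlation functions to finitely many basic ones is known~\cite{JMS}. The main difficulty is that our coefficients have poles exactly at the uniform weighting. We show that, whatever the order of these poles, one derivative is enough to remove them.

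The sections are arranged as follows. Section~\ref{sec:htsasm} contains the definitions. Section~\ref{sec:weighted} recalls known theorems and states the new ones, Theorems~\ref{the-bilinear}, \ref{the-uniform} and~\ref{the-xi}. The recurrences of Section~\ref{sec:rec} lead to the first of these in Section~\ref{sec:bilinear}. The determinants are expanded in Section~\ref{sec:det}, and evaluated for uniform weights in Section~\ref{sec:ice}. Our main result, Theorem~\ref{the-uniform}, is proved in Section~\ref{sec:main}. Section~\ref{sec:cor} gives corollaries, including~\eqref{eqn-entry}, and an Addendum deals with the other weights.

\section{Half-turn symmetric ASMs and frames}
\label{sec:htsasm}

Throughout, $N=2n+m$. The \emph{centre} of an HTSASM of order $N$ is the $m\times m$ matrix left on deleting the first and last $n$ rows and columns. Give each HTSASM the weight $\xi^k$, where $k$ is the number of orbits of entries $-1$ under the half-turn. Let $\PP^\xi_N(\Pi)$ be the resulting probability that the centre is $\Pi$, and write $\PP_N=\PP_N^1$.

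ASMs correspond bijectively to square ice configurations in which the horizontal boundary edges point in and the vertical ones point out. We name a vertex by the compass directions of its two incoming edges. Fix $\eta$ with $\sin2\eta\ne0$. A vertex in a row with parameter $x$ and a column with parameter $y$ is weighted as follows:
\begin{equation}\label{tab-wgt}
\begin{array}{|l|c|l|}
\hline
\hbox{Vertex}&\hbox{ASM entry}&\hbox{Weight}\\
\hline
\mathrm{WE}&1&c=\sin2\eta\\
\mathrm{NS}&-1&c=\sin2\eta\\
\mathrm{SW},\ \mathrm{NE}&0&a(x,y)=\sin(\eta+x-y)\\
\mathrm{SE},\ \mathrm{NW}&0&b(x,y)=\sin(\eta-x+y)\\
\hline
\end{array}
\end{equation}
These weights satisfy the Yang--Baxter equation. The free-fermion case is $\eta=\pi/4$. At the \emph{ice point} $\eta=\pi/3$, with $x=y$, all the weights are equal.

\begin{Definition}\label{def-frame}
Take rows labelled from the top by $x_1,\ldots,x_n,u_1,\ldots,u_m$, and columns labelled from the left by $y_1,\ldots,y_n,v_1,\ldots,v_m,y_n,\ldots,y_1$, where the rows $u_r$ meet only the first $n$ columns. A \emph{frame} is an ice configuration on this grid such that:
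\begin{enumerate}
\item the top edges point out, while the left-hand edges of all rows and the right-hand edges of the rows $x_i$ point in;
\item for each $j$, the bottom edges of the two columns $y_j$ point in opposite directions.
\end{enumerate}
Its \emph{inner boundary} $\sigma$ records the directions of the right-hand edges of the rows $u_r$ and of the bottom edges of the columns $v_s$. Its weight is the product of its vertex weights, times $z$ for each of the first $n$ columns whose bottom edge points down. The total weight of the frames with inner boundary $\sigma$ is denoted by $F_\sigma(\x,\y;\u,\v;z)$.
\end{Definition}

A frame is a fundamental domain for the part of an HTSASM outside its centre. Write $\sigma\sim\Pi$ if some half-turn invariant ice configuration on the $m\times m$ grid has matrix $\Pi$ and has $\sigma$ on its left and top sides. Such a configuration is unique. Let $F_\sigma(0)$ be the value of $F_\sigma$ when $z=1$ and all row and column parameters vanish. The number of non-zero entries of an ASM is $N$ plus twice the number of entries $-1$. Hence, for $\xi=4\cos^2\eta$ and $0<\eta<\pi/2$,
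\begin{equation}\label{eqn-prob}
\PP_N^\xi(\Pi)\ \hbox{ is proportional to }\ \mathrm{wgt}(\Pi)\sum_{\sigma\sim\Pi}F_\sigma(0).
\end{equation}
Here $\mathrm{wgt}(\Pi)$ has a factor $\xi^{1/4}$ for each non-zero entry of $\Pi$, and a further factor $\xi^{1/2}$ if $m$ is odd and the middle entry is $-1$.

\section{Weighted HTSASMs}
\label{sec:weighted}

Regarding $a$ and $b$ as functions of $s=x-y$, put
\[
k(s)=\frac{c}{ab},\qquad \ell_z(s)=\frac za+\frac1b .
\]
For sequences $\x$ and $\y$ of the same length define
\begin{gather}
Z(\x|\y)=\Omega(\x|\y)\det\big(k(x_i-y_j)\big),\qquad
D(\x|\y;z)=\Omega(\x|\y)\det\big(\ell_z(x_i-y_j)\big),\label{eqn-ZD}\\
\Omega(\x|\y)=\frac{\prod_{i,j}a(x_i,y_j)\,b(x_i,y_j)}{\prod_{i<j}\sin(x_i-x_j)\sin(y_j-y_i)} .\notag
\end{gather}
The second determinant occurs in~\cite{Kup} for $z=\pm1$ and in~\cite{War} for general $z$. Let $Z_n$ and $D_n$ be the values at $\x=\y=(0,\ldots,0)$, of length $n$, with $z=1$. Let $H_N$ be the total weight of the HTSASMs of order $N$, where all parameters vanish, one vertex is taken from each symmetric pair, and any middle vertex is omitted. We use two known results.

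\begin{Theorem}[Izergin~\cite{Ize}, Kuperberg~\cite{Kup}, Razumov and Stroganov~\cite{RS}]\label{the-known}
$Z(\x|\y)$ is the total weight of all ASMs with row parameters $\x$ and column parameters $\y$. Moreover
\[
H_{2n}=Z_nD_n,\qquad H_{2n+1}=\frac{Z_{n+1}D_n+Z_nD_{n+1}}{2\sin\eta+\sin2\eta}.
\]
\end{Theorem}

\begin{Theorem}[Stroganov~\cite{St1}, Okada~\cite{Okada2}]\label{the-sym}
For $\eta=\pi/3$, both $Z(\x|\y)$ and $D(\x|\y;1)$ are symmetric in all the components of $\x$ and $\y$ taken together.
\end{Theorem}

For $P\subseteq\{1,\ldots,m\}$ let $\u_P$ be the corresponding subsequence of $\u$, and let $P^c$ be the complement of $P$. Our first result extends the formula of Kuperberg ($m=0$) and that of Razumov and Stroganov ($m=1$) to all $m$.

\begin{Theorem}\label{the-bilinear}
For each $m$ and $\sigma$ there are rational functions $\gamma^{PQ}_\sigma$ of $z$, $e^{\ii u_r}$ and $e^{\ii v_s}$, independent of $n$, $\x$ and $\y$, such that for all $n\ge0$
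\begin{equation}\label{eqn-bilinear}
F_\sigma(\x,\y;\u,\v;z)=\sum_{|P|=|Q|}\gamma_\sigma^{PQ}\;
Z(\x,\u_P\,|\,\y,\v_Q)\;D(\x,\u_{P^c}\,|\,\y,\v_{Q^c};z).
\end{equation}
In these coefficients $z$ may be given any value not of the form $e^{2\ii j\eta}$ with $j$ odd.
\end{Theorem}

The coefficients are found by inverting an explicit matrix of size $\binom{2m}{m}$. At the ice point the value $z=1$ that we need is an excluded one. Nevertheless we have the following.

\begin{Theorem}\label{the-uniform}
For every $m\times m$ matrix $\Pi$ there are polynomials $R_0,R_1\in\QQ(N)[\omega]$, of degree at most $2m$ in $\omega$, such that for all $N=2n+m$ with $n\ge0$
\[
\PP_N(\Pi)=R_{\,n\bmod 2}(N,\omega_N).
\]
As $N\to\infty$, the coefficients of both $R_0$ and $R_1$ converge to those of one polynomial $R\in\QQ[\omega]$. In particular
\[
\PP_N(\Pi)=R\big(3\sqrt3/\pi\big)+O(1/N).
\]
\end{Theorem}

\begin{Theorem}\label{the-xi}
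Let $\xi=4\cos^2\eta$, where $0<\eta<\pi/2$ and $\eta/\pi$ is not a fraction with odd denominator. Then $\PP^\xi_{2n+m}(\Pi)$ converges as $n\to\infty$ for every $\Pi$, and the limit is given by the finite formula~\eqref{eqn-xilimit}.
\end{Theorem}

This last theorem includes the cases $\xi=2$ and $\xi=3$.

\section{Straight frames and recurrences}
\label{sec:rec}

We say that a function of $y$ has \emph{type} $d$ if it is a linear combination of the $e^{\ii jy}$ with $j=-d,-d+2,\ldots,d$. Such a function is determined by its values at $d+1$ points that are distinct modulo $\pi$. In this section a prime indicates that $x_1$ and $y_1$ have been deleted, and
\[
\beta=\prod_{i>1}b(x_i,y_1)\prod_{j>1}b(x_1,y_j).
\]

\begin{Lemma}\label{lem-ZD}
For sequences of length $p$, the functions $Z$ and $D$ are symmetric in $\x$ and in $\y$, and have types $p-1$ and $p$ respectively in each parameter. If $a(x_1,y_1)=0$ then $Z=c\beta Z'$ and $D=zc\beta D'$. If $b(x_1,y_1)=0$ the same holds with $a$ in place of $b$ in $\beta$, and without the factor $z$.
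\end{Lemma}

\begin{proof}
The symmetries and types are read off from~\eqref{eqn-ZD}. At $y_1=x_1+\eta$ only the pole of the $(1,1)$ entry of each determinant contributes. There $b(x_1,y_1)=c$, while $a(x_1,y_j)=\sin(y_1-y_j)$ and $a(x_i,y_1)=\sin(x_i-x_1)$ cancel against the denominator of $\Omega$. The case $y_1=x_1-\eta$ is similar.
\end{proof}

A \emph{straight frame} has $p=n+m$ complete rows $x_1,\ldots,x_p$ and columns $y_1,\ldots,y_n,w_1,\ldots,w_{2m},y_n,\ldots,y_1$. Its boundary conditions and weights are those of Definition~\ref{def-frame}, with $\sigma$ now recording the bottom edges of the columns $w_l$. Let $G_\sigma(\x,\y;\w;z)$ be the total weight.

\begin{Lemma}\label{lem-G}
$G_\sigma$ is symmetric in $\x$ and has type $2p-1$ in $y_1$ and in each $x_i$. If $a(x_1,y_1)=0$ then
\[
G_\sigma=zc^2\beta^2\prod_{l=1}^{2m}b(x_1,w_l)\ G'_\sigma .
\]
If $b(x_1,y_1)=0$ the same holds with $a$ in place of $b$ throughout, and without the factor $z$.
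\end{Lemma}

\begin{proof}
Both ends of every row point in, so adjacent rows commute by the usual Yang--Baxter argument. Each row contains $2p$ vertices, an odd number of which have weight $c$. The same is true of the two columns $y_1$ taken together. This gives the types.

If $a(x_1,y_1)=0$, the top left vertex must be WE. This forces the rest of the first row and the first column to have weights $b$, the top right one being $b(x_1,y_1)=c$. The bottom edge of the first column points down, giving $z$. That of the last column therefore points up, which forces the last column to have weights $b$ as well. What remains is a smaller straight frame. The other case is the mirror image.
\end{proof}

\begin{Lemma}\label{lem-corner}
Consider a rectangular grid whose top edges point out and whose right-hand edges point in, the other boundary edges being fixed arbitrarily. Suppose that its bottom row $x$ and first column $y$ satisfy $a(x,y)=0$. Its total weight vanishes unless exactly one of the two boundary edges at the bottom left vertex points in. In that case deleting this row and column divides the total weight by
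$c\prod_{x'}b(x',y)\prod_{y'}b(x,y')$, where $x'$ and $y'$ run over the other rows and columns.
\end{Lemma}

\begin{proof}
When $a=0$ we have $b=c$, and the vertex is $c$ times a pair of arcs, one joining W to S and the other N to E. The first arc gives the condition. The second joins the column and row into a single hook-shaped line. With rows read from left to right and columns from top to bottom, \eqref{tab-wgt} is the standard $R$-matrix with spectral parameter $(x+\eta)-y$. The hook thus carries the single parameter $x+\eta=y$, and the Yang--Baxter equation slides it across all the other vertices, until it runs above them and then down their right-hand side. There the boundary conditions force every vertex on it to be SE.
\end{proof}

\section{Bilinear factorisation}
\label{sec:bilinear}

Let $\mathcal W$ be the space of symmetric functions of $x_1,\ldots,x_m$, of type $2m-1$ in each variable, that vanish whenever $(x_1,x_2)=(w_l-\eta,w_l+\eta)$ for some $l$. The letters $I$ and $J$ denote $m$-element subsets of $\{1,\ldots,2m\}$.

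\begin{Lemma}\label{lem-basis}
Suppose that $z\ne e^{2\ii j\eta}$ for all odd $j$, and that $\w$ is generic. Then an element of $\mathcal W$ is determined by its values at the points $\x=\w_J-\eta$, and the products $Z(\x|\w_I)\,D(\x|\w_{I^c};z)$ form a basis of $\mathcal W$.
\end{Lemma}

\begin{proof}
We prove the first statement more generally for $p$ variables, $r\ge p$ points $w_l$ and type $r-1$, by induction on $p$. Let $f$ vanish at $\w_J-\eta$ whenever $|J|=p$. Its restriction to $x_1=w_l-\eta$ is divisible by $\prod_{i>1}b(x_i,w_l)$. The quotient satisfies the same hypotheses with $p-1$ variables and the other $r-1$ points, and so is zero. Thus $f$ vanishes at $r$ values of $x_1$, and $f=0$.

The products lie in $\mathcal W$ by Lemma~\ref{lem-ZD}. It remains to show that the matrix of their values at the points $\w_J-\eta$ is non-singular. Let $\bar Z$ and $\bar D$ denote $Z$ and $D$ divided by $\prod_{i,j}b(x_i,y_j)$. By Lemma~\ref{lem-ZD}, the $(J,I)$ entry is a non-zero factor depending only on $J$ times
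\begin{equation}\label{eqn-entryJI}
z^{|J\setminus I|}\ \bar Z(\w_{J\setminus I}-\eta\,|\,\w_{I\setminus J})\
\bar D(\w_{J\cap I}-\eta\,|\,\w_{J^c\cap I^c};z).
\end{equation}
Put $w_l=\ii lR$ and let $R\to\infty$. In each factor of~\eqref{eqn-entryJI} the ratios $a/b$ stay bounded, and $c/b\to0$. Every ASM has a non-zero entry, so $\bar Z\to0$ unless $I=J$. For $\bar D$ with $p$ rows, linearity in the rows and Cauchy's determinant give
\[
\bar D=\sum_{\delta\in\{\pm1\}^p}\ \prod_{i<j}\frac{\sin(x_i-x_j+(\delta_i-\delta_j)\eta)}{\sin(x_i-x_j)}
\prod_{\delta_i=1}z\prod_{\delta_i=-1}\Big((-1)^{p-1}\prod_j\frac{a(x_i,y_j)}{b(x_i,y_j)}\Big).
\]
This tends to $\prod_i e^{-\ii\eta d_i}\big(z-e^{2\ii\eta(d_i-d'_i)}\big)$, where
\[
d_i=\sum_{j\ne i}\operatorname{sgn}\operatorname{Im}(x_i-x_j),\qquad d'_i=\sum_j\operatorname{sgn}\operatorname{Im}(x_i-y_j).
\]
Since $d_i-d_i'$ is odd, the matrix~\eqref{eqn-entryJI} tends to a non-singular diagonal matrix.
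\end{proof}

\begin{proof}[Proof of Theorem~\ref{the-bilinear}]
We first show that
\begin{equation}\label{eqn-straight}
G_\sigma(\x,\y;\w;z)=\sum_I\gamma_\sigma^I(\w;z)\ Z(\x\,|\,\y,\w_I)\ D(\x\,|\,\y,\w_{I^c};z),
\end{equation}
with coefficients independent of $n$. Let $n=0$, and give the bottom row the parameter $w_l-\eta$. Lemma~\ref{lem-corner}, applied to the columns from $w_l$ onwards, produces a factor $b(x',w_l)$ for every other row $x'$. Hence $G_\sigma\in\mathcal W$. Lemma~\ref{lem-basis} now defines the $\gamma^I_\sigma$, as rational functions with the stated property in $z$. For $n>0$ both sides of~\eqref{eqn-straight} have type $2p-1$ in $y_1$. By Lemmas~\ref{lem-ZD} and~\ref{lem-G} and induction, they agree at the $2p$ points $y_1=x_i\pm\eta$. This proves~\eqref{eqn-straight}.

Now take the rows to be $x_1,\ldots,x_n,u_1,\ldots,u_m$, and let
\[
\w=(u_m+\eta,\ldots,u_1+\eta,v_1,\ldots,v_m).
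\]
For $r=m,\ldots,1$ in turn, Lemma~\ref{lem-corner} removes the column $u_r+\eta$ and the part of the row $u_r$ to its right. The left-hand side of~\eqref{eqn-straight} becomes $F_\sigma$ times
\begin{equation}\label{eqn-common}
\prod_{r=1}^m\prod_{j=1}^n b(x_j,u_r+\eta)\,b(u_r,y_j),
\end{equation}
times a non-zero function of $\u$ and $\v$ alone. In each term on the right, $u_r+\eta$ belongs to one of the two factors, and Lemma~\ref{lem-ZD} removes both it and $u_r$ from that factor. This again produces~\eqref{eqn-common}, times a function of $\u$ and $\v$ and a power of $z$. Cancelling~\eqref{eqn-common} gives~\eqref{eqn-bilinear}.
\end{proof}

\section{Determinantal expansion}
\label{sec:det}

From now on $0<\eta<\pi/2$. For a function $M(s)$, consider the Schur complement
\begin{equation}\label{eqn-schur}
M(u-v)-\sum_{i,j=1}^nM(u-y_j)\,(\mathsf M^{-1})_{ji}\,M(x_i-v),\qquad \mathsf M=\big(M(x_i-y_j)\big).
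\end{equation}
Call it $K(u,v)$ for $M=k$, and $L(u,v)$ for $M=\ell_z$. Then~\eqref{eqn-bilinear} reads
\begin{multline}\label{eqn-FPhi}
F_\sigma=Z(\x|\y)\,D(\x|\y;z)\ \Phi_\sigma(K,L)\\
\times\prod_{r=1}^m\prod_{j=1}^n
\frac{a(u_r,y_j)b(u_r,y_j)\,a(x_j,v_r)b(x_j,v_r)}{\sin(x_j-u_r)\sin(v_r-y_j)},
\end{multline}
where
\begin{equation}\label{eqn-Phi}
\Phi_\sigma(K,L)=\sum_{|P|=|Q|}\gamma_\sigma^{PQ}\,\Omega(\u_P|\v_Q)\,\Omega(\u_{P^c}|\v_{Q^c})\,
\det K_{PQ}\,\det L_{P^cQ^c}.
\end{equation}
The minors are those of the $m\times m$ matrices $(K(u_r,v_s))$ and $(L(u_r,v_s))$. We may apply $\Phi_\sigma$ to any two $m\times m$ matrices. It is linear in the pair formed by their $r$th rows, and in the pair formed by their $s$th columns.

We now let $\x$ and $\y$ tend to zero and, following~\cite{ZJ1}, introduce orthogonal polynomials. The functions $k$ and $\ell_1$ are the Laplace transforms of the positive even weights
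\[
\frac{\sinh(\frac\pi2-\eta)\lambda}{\sinh\frac\pi2\lambda}
\qquad\hbox{and}\qquad
\frac{\cosh(\frac\pi2-\eta)\lambda}{\cosh\frac\pi2\lambda}
\]
on the real line~\cite{BL}. For either weight, let $\pi_j$ be the monic orthogonal polynomials, with squared norms $h_j$. Put
\[
\mu=\frac{\pi}{2\eta},\qquad T(u)=\tan\mu u,\qquad g_j=\frac{h_j}{(j!\,\mu^j)^2},
\]
and define power series $\phi_j$ by $e^{\lambda u}=\sum_j\pi_j(\lambda)\phi_j(u)/(j!\,\mu^j)$. Then $\phi_j=T^j\hat\phi_j$, where $\hat\phi_j$ is even and $\hat\phi_j(0)=1$. The three-term recurrence becomes
\begin{equation}\label{eqn-phirec}
\frac1\mu\,\frac{d\phi_j}{du}=j\,\phi_{j-1}+(j+1)\frac{g_{j+1}}{g_j}\,\phi_{j+1},\qquad \phi_0=\frac{M}{M(0)},
\end{equation}
and orthogonality gives $M(u-v)=\sum_j(-1)^jg_j\phi_j(u)\phi_j(v)$.

In the limit, \eqref{eqn-schur} is the Schur complement with respect to the first $n$ Taylor coefficients in each variable. By triangularity we may use the coefficients of $\phi_0,\ldots,\phi_{n-1}$ instead, so it is the same sum restricted to $j\ge n$. Where the two weights must be distinguished, we mark the quantities belonging to $k$ by $\circ$.

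Let $\hat K$ and $\hat L$ be $K$ and $L$ divided by $(-1)^ng_nT(u)^nT(v)^n$. Then
\begin{equation}\label{eqn-Khat}
\hat K(u,v)=\sum_{j\ge0}\frac{g^\circ_{n+j}}{g_n}\,\big(-T(u)T(v)\big)^j\,\hat\phi^\circ_{n+j}(u)\,\hat\phi^\circ_{n+j}(v),
\end{equation}
and at $z=1$ the same formula without the marks gives $\hat L$. With the even function $\psi(u)=\sin(\eta+u)\sin(\eta-u)T(u)/\sin u$, equation~\eqref{eqn-FPhi} becomes
\[
F_\sigma=Z_n\,D(\boldsymbol 0|\boldsymbol 0;z)\,g_n^m\prod_{r=1}^m\big(\psi(u_r)\psi(v_r)\big)^n\ \Phi_\sigma(\hat K,\hat L).
\]
Since $\psi(0)\neq0$ and $Z_nD_n>0$, the function $\Phi_\sigma(\hat K,\hat L)$ is holomorphic near $\u=\v=\boldsymbol 0$, $z=1$, and
\begin{equation}\label{eqn-norm}
F_\sigma(0)=\mathcal N_n\,\Phi_\sigma(\hat K,\hat L)\big|_{\u=\v=\boldsymbol 0,\,z=1},
\qquad \mathcal N_n=Z_nD_n\big(g_n\psi(0)^{2n}\big)^m .
\end{equation}
The same calculation for a single determinant gives
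\begin{equation}\label{eqn-ratios}
\frac{Z_{n+1}}{Z_n}=\sin^2\!\eta\ \psi(0)^{2n}g_n^\circ,\qquad
\frac{D_{n+1}}{D_n}=\sin^2\!\eta\ \psi(0)^{2n}g_n .
\end{equation}
Together with Theorem~\ref{the-known}, this proves the following.

\begin{Lemma}\label{lem-total}
For fixed $m$, the ratio $H_N/\mathcal N_n$ is a positive constant times a sum of one or two fixed monomials in the ratios $g_{n+j}/g_n$ and $g^\circ_{n+j}/g_n$.
\end{Lemma}

\section{The ice point}
\label{sec:ice}

In this section and the next two, $\eta=\pi/3$. Put $\ep=(1-z)/(\sqrt3(1+z))$. Then $\ell_z=\frac{1+z}2(\ell_1+\ep\dot\ell)$, and
\begin{equation}\label{eqn-ice}
k=2\sqrt3\,\frac{\sin s}{\sin3s},\qquad
\ell_1=2\sqrt3\,\frac{\sin2s}{\sin3s},\qquad
\dot\ell=2\sqrt3\,\frac{1-\cos2s}{\sin3s}.
\end{equation}
We absorb the scalar $(1+z)/2$ into the coefficients of $\Phi_\sigma$, so that $L$ now belongs to $\ell_1+\ep\dot\ell$. Write $t=3u$ and $t'=3v$, and let $\nu=1/3$ for $k$ and $\nu=2/3$ for $\ell_1$. The $\pi_j$ are now continuous Hahn polynomials, as observed for $k$ by Colomo and Pronko~\cite{CP}.

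\begin{Lemma}\label{lem-phi}
We have
\[
\hat\phi_j=\frac{1}{\cos\frac t2}\ {}_2F_1\big(\tfrac12+\nu,\tfrac12-\nu;\,j+\tfrac32;\,\sin^2\tfrac t2\big),\qquad
\frac{g_j}{g_{j-1}}=\frac{j^2-\nu^2}{j^2-\frac14},
\]
and $g_n^\circ/g_n=(3n+1)/(3n+2)$. Moreover $\mathcal D\phi_j=j(j+1)\phi_j$, where $\mathcal D$ is the operator $\sin t\,(\partial_t^2+\nu^2)\sin t$.
\end{Lemma}

\begin{proof}
Define $\phi_j=\tan^j(t/2)\,\hat\phi_j$ by the stated formula. Gauss's relations for lowering and raising the third parameter of ${}_2F_1$ become
\[
\big(\partial_t+(j+1)\cot t\big)\phi_j=(j+\tfrac12)\phi_{j-1},\qquad
\big(\partial_t-j\cot t\big)\phi_j=\frac{(j+1)^2-\nu^2}{j+\frac32}\,\phi_{j+1}.
\]
Composing them gives the differential equation. Eliminating $\cot t$ gives~\eqref{eqn-phirec} with the stated ratios, and $\phi_0=\sin\nu t/(\nu\sin t)$. These data determine all the $\phi_j$ and $g_{j+1}/g_j$. Finally $g_0^\circ/g_0=1/2$, and the product for $g_n^\circ/g_n$ telescopes.
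\end{proof}

For the rest of the section $\nu=2/3$. Put
\begin{equation}\label{eqn-kappa}
\kappa_n=\prod_{j=1}^n\Big(1-\frac{\nu^2}{j^2}\Big)^{(-1)^j}.
\end{equation}
Then $\omega_N=\kappa_{2\lfloor N/4\rfloor}$. By Euler's products for the sine and cosine, $\kappa_n=\tan(\pi/3)/(\pi/3)+O(1/n)$, which confirms the limit in~\eqref{eqn-omega}. Define $\rho_j$ by $\rho_0=1$ and
\begin{equation}\label{eqn-rho}
\frac{\rho_j}{\rho_{j-1}}=\frac{j}{j-\frac12}\quad(j\hbox{ odd}),\qquad
\frac{\rho_j}{\rho_{j-1}}=\frac{j^2-\nu^2}{j(j-\frac12)}\quad(j\hbox{ even}).
\end{equation}

\begin{Lemma}\label{lem-first}
The coefficient of $\ep$ in $\hat L(u,v)$ is
\[
\nu\kappa_n\!\!\sum_{\substack{i,j\ge0\\ i+j\ \mathrm{odd}}}\!\!
\frac{(-1)^{(i+j-1)/2}\,(2n+1)}{(i-j)(2n+i+j+1)}\,
\frac{\rho_{n+i}\rho_{n+j}}{\rho_n^2}\,
T(u)^iT(v)^j\,\hat\phi_{n+i}(u)\,\hat\phi_{n+j}(v).
\]
\end{Lemma}

\begin{proof}
The numbers~\eqref{eqn-rho} satisfy $(j+1)\rho_{j+1}=2\rho_j+j(g_j/g_{j-1})\rho_{j-1}$. By~\eqref{eqn-phirec} this says that $e^{\ii t}=\sum_j\ii^j\rho_j\phi_j(u)$. Hence
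\[
\sin(t+t')=\sum_{i+j\ \mathrm{odd}}(-1)^{(i+j-1)/2}\rho_i\rho_j\,\phi_i(u)\phi_j(v).
\]
For any function $f$, direct differentiation gives
\[
(\mathcal D_t-\mathcal D_{t'})\,\frac{f(t-t')}{\sin(t-t')}=\sin(t+t')\,(f''+\nu^2f)(t-t').
\]
Take $f(t)=2\sqrt3(1-\cos\nu t)$, for which $f''+\nu^2f=\nu g_0$. By Lemma~\ref{lem-phi},
\begin{equation}\label{eqn-ldot}
\dot\ell(u-v)=\nu g_0\sum_{i+j\ \mathrm{odd}}\frac{(-1)^{(i+j-1)/2}\rho_i\rho_j}{(i-j)(i+j+1)}\,\phi_i(u)\phi_j(v).
\end{equation}
No terms with $i=j$ are missing, because $\dot\ell$ is odd.

In the basis $\phi_i(u)\phi_j(v)$ the matrix of $\ell_1$ is diagonal. To first order in $\ep$, taking the Schur complement therefore just restricts~\eqref{eqn-ldot} to $i,j\ge n$. The result follows from $g_0\rho_n^2=(2n+1)\kappa_ng_n$, which is checked by comparing ratios of successive terms.
\end{proof}

\section{Uniformly random HTSASMs}
\label{sec:main}

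The coefficients of $\Phi_\sigma$ may have poles of high order at $\ep=0$. It would thus appear that many further terms of $\hat L$ are needed. We show that they are not. Throughout this section the coefficients in~\eqref{eqn-Phi} are evaluated at the original $\u$ and $\v$, whatever matrices are inserted.

\begin{Lemma}\label{lem-shift}
For all integers $i_r,j_s\ge0$, put $u'_r=u_r+2\eta i_r$ and $v'_s=v_s-2\eta j_s$. Then
\[
\Phi_\sigma\Big(\big(K(u'_r,v'_s)\big),\ \big(z^{i_r+j_s}L(u'_r,v'_s)\big)\Big)
\]
has no pole at $\ep=0$. The same holds for $\hat K$ and $\hat L$.
\end{Lemma}

\begin{proof}
We prove this for all $n$ and generic $\x,\y$, by induction on $\sum i_r+\sum j_s$. When there are no shifts it follows from~\eqref{eqn-FPhi}, since $F_\sigma$ is a polynomial in $z$.

Multiply the expression by the two $n\times n$ determinants. Each term is then a product of a determinant of values of $k$ and one of values of $\ell_1+\ep\dot\ell$. Apply the induction hypothesis with $n+1$ in place of $n$, calling the extra parameters $x$ and $y$. Take the residue at $x=v'_s-\eta$, and then the residue at $y=v'_s-2\eta$. Neither operation can create a pole in $\ep$.

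The first residue affects the determinant containing the column $v'_s$. It deletes the row $x$ and, with one change of sign, puts the column $y$ in place of $v'_s$. The second deletes the row $x$ and the column $y$ from the other determinant. We thus recover the expression for $n$, with $v_s'$ replaced by $v'_s-2\eta$, apart from constants.

The first pole is a zero of $a$, where $k\sim1/a$ and $\ell_z\sim z/a$. The second is a zero of $b$, where $k\sim1/b$ and $\ell_z\sim1/b$. Up to a common unit, the terms with $s\in Q^c$ therefore gain a factor $z$ and the others do not. This increases $j_s$ by $1$. To increase $i_r$, take residues at $y=u_r'+\eta$ and then at $x=u'_r+2\eta$.

The statement passes to $\x=\y=\boldsymbol 0$ by continuity, and then to $\hat K$ and $\hat L$ because $T$ has period $2\eta$.
\end{proof}

Put $S(u,v)=\sin(3u-3v)\,\hat L(u,v)$. By the \emph{rank} of a function of two variables we mean the least number of products $f(u)g(v)$ of which it is a sum.

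\begin{Lemma}\label{lem-rank}
\begin{enumerate}
\item $\sum_{i=0}^2\hat K(u+2\eta i,v)=0$ and $\sum_{i=0}^2S(u+2\eta i,v)=O(\ep)$, and likewise in $v$.
\item $S$ has rank at most $3$, and at most $2$ when $\ep=0$.
\item For generic $u$ and $v$, $\det\big(S(u+2\eta i,v-2\eta j)\big)_{0\le i,j\le2}$ has a simple zero at $\ep=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By~\eqref{eqn-ice}, both $k$ and $\ell_1$ sum to zero over the three shifts. As~\eqref{eqn-schur} is linear in $M(u-\cdot)$ and in $M(\cdot-v)$, part~1 follows.

By~\eqref{eqn-ice} again, $(\tan3x-\tan3y)(\ell_1+\ep\dot\ell)(x-y)$ has rank at most $3$, and at most $2$ when $\ep=0$. Such a bound is inherited by Schur complements. Indeed, if a block matrix $\mathsf A$ has Schur complement $\mathsf S$, and $\Delta$ and $\Delta'$ are diagonal, then
\[
\Delta_{22}\mathsf S-\mathsf S\Delta'_{22}=
\begin{pmatrix}-\mathsf A_{21}\mathsf A_{11}^{-1}&1\end{pmatrix}
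(\Delta\mathsf A-\mathsf A\Delta')
\begin{pmatrix}-\mathsf A_{11}^{-1}\mathsf A_{12}\\1\end{pmatrix}.
\]
The bound survives the limit $\x,\y\to\boldsymbol 0$, and this proves part~2.

For part~3, the determinant vanishes at $\ep=0$ by part~2, and we may replace $\hat L$ by $L$. Add $\ii R$ to both $u$ and $v$, and let $R\to\infty$. The sum in~\eqref{eqn-schur} is now bilinear in the derivatives of $M$ at $u$ and at $-v$, and so tends to zero, uniformly for small $\ep$. The entries thus tend to $2\sqrt3(\sin2s+\ep(1-\cos2s))$, with $s=u-v+2\eta(i+j)$. Their determinant is a non-zero multiple of $\ep(1+\ep^2)$.
\end{proof}

Let $\mathsf B=\big(\partial_u^i\partial_v^jS(0,0)\big)_{0\le i,j\le1}$. Its determinant is $9\hat L(0,0)^2=9+O(\ep^2)$. Define
\begin{gather*}
\big(p_1(u),p_2(u)\big)=\big(S(u,0),\,\partial_vS(u,0)\big)\,\mathsf B^{-1},\\
q_1(v)=S(0,v),\qquad q_2(v)=\partial_uS(0,v).
\end{gather*}
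Then $S-p_1q_1-p_2q_2$ is a Schur complement of $S$. By Lemma~\ref{lem-rank} it has rank at most $1$, and vanishes at $\ep=0$ to order exactly one. Hence
\begin{equation}\label{eqn-pq}
S=p_1q_1+p_2q_2+\ep\,p_3q_3,
\end{equation}
with $p_3(u)$ and $q_3(v)$ regular at $\ep=0$.

Truncate $p_1,p_2,q_1,q_2$ after the term in $\ep$, and $p_3,q_3$ after the constant term, to obtain vectors $\tilde p$ and $\tilde q$. With a dot denoting the coefficient of $\ep$, the right-hand side of~\eqref{eqn-pq} becomes
\begin{equation}\label{eqn-Stilde}
\tilde S=S|_{\ep=0}+\ep\,\dot S+\ep^2(\dot p_1\dot q_1+\dot p_2\dot q_2).
\end{equation}
This depends only on the first two terms of $\hat L$. Put $\tilde L=\tilde S/\sin(3u-3v)$.

\begin{Lemma}\label{lem-trunc}
$\Phi_\sigma(\hat K,\hat L)-\Phi_\sigma(\hat K,\tilde L)=O(\ep)$.
\end{Lemma}

\begin{proof}
Fix generic $\u$ and $\v$, and let $\OO=\mathbb C[[\ep]]$. Let $E$ be the $\OO$-module generated by $e_0,e_1,e_2$ subject to $e_0+e_1+e_2=0$, with indices read modulo $3$. To row data $(\sum_i\alpha_{ri}e_i,\,p^r)$ and column data $(\sum_j\beta_{sj}e_j,\,q^s)$, all in $E\oplus\OO^3$, attach the two matrices with $(r,s)$ entries
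\[
\sum_{i,j=0}^2\alpha_{ri}\beta_{sj}\,\hat K(u_r+2\eta i,v_s-2\eta j)
\qquad\hbox{and}\qquad
\frac{p^r_1q^s_1+p^r_2q^s_2+\ep\,p^r_3q^s_3}{\sin(3u_r-3v_s)} .
\]
The first is well defined by part~1 of Lemma~\ref{lem-rank}. In this way $\Phi_\sigma$ becomes an $\OO$-multilinear form in $2m$ arguments, with values in $\mathbb C((\ep))$.

Let $\Lambda_r$ be spanned by the vectors $(e_i,\,z^ip(u_r+2\eta i))$ with $i\ge0$, and $\Lambda'_s$ by the vectors $(e_j,\,z^jq(v_s-2\eta j))$ with $j\ge0$. Lemma~\ref{lem-shift} says that the form takes values in $\OO$ on $\prod_r\Lambda_r\times\prod_s\Lambda'_s$.

By~\eqref{eqn-pq} and part~3 of Lemma~\ref{lem-rank}, the vectors $p(u_r+2\eta i)$ with $i=0,1,2$ are a basis of $\OO^3$. The function $p$ has period $6\eta=2\pi$, and $z^3-1$ has a simple zero at $\ep=0$. Subtracting the generator $i$ from the generator $i+3$ therefore shows that $\Lambda_r$ contains $0\oplus\ep\OO^3$.

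Adding the generators $i=0,1,2$ gives a vector $(0,p^*)$ with $p^*\not\equiv0$ modulo $\ep$. By part~1 of Lemma~\ref{lem-rank}, the first two components of $p^*$ vanish modulo $\ep$. Hence
\[
\Lambda_r\supseteq0\oplus(\ep\OO\times\ep\OO\times\OO).
\]
It follows that $(0,\,p(u_r)-\tilde p(u_r))\in\ep\Lambda_r$, and in the same way $(0,\,q(v_s)-\tilde q(v_s))\in\ep\Lambda_s'$.

Now $\Phi_\sigma(\hat K,\hat L)$ is the value of the form at the arguments $(e_0,p(u_r))$ and $(e_0,q(v_s))$. Replacing $p$ and $q$ by $\tilde p$ and $\tilde q$, one argument at a time, changes it by an element of $\ep\OO$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the-uniform}]
Call a sequence indexed by $n\ge0$ \emph{tame} if it is given for even $n$ and for odd $n$ by two rational functions with the same finite limit, whose numerators lie in $\mathbb C[n]$ and whose denominators lie in $\QQ[n]$ and vanish at no non-negative integer. Tame sequences form a ring.

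By~\eqref{eqn-Khat} and Lemma~\ref{lem-phi}, every Taylor coefficient of $\hat K$ and of $S|_{\ep=0}$ is tame. By Lemma~\ref{lem-first}, and since $\det\mathsf B=9+O(\ep^2)$, every Taylor coefficient of $\dot S$, $\dot p_1$, $\dot p_2$, $\dot q_1$ and $\dot q_2$ is $\kappa_n$ times a tame sequence.

By Lemma~\ref{lem-trunc}, the value of $\Phi_\sigma(\hat K,\hat L)$ at $\ep=0$ is the coefficient of $\ep^0$ in $\Phi_\sigma(\hat K,\tilde L)$. This is a polynomial of degree $m$ in the values of $\hat K$ and of the three terms of~\eqref{eqn-Stilde}. Its coefficients are meromorphic in $\u$ and $\v$, and independent of $n$. Restrict $(\u,\v)$ to a generic line through the origin and take the constant term of the resulting Laurent series. Only finitely many Taylor coefficients contribute, and they do so in a way that is independent of $n$. By~\eqref{eqn-norm}, $F_\sigma(0)/\mathcal N_n$ is therefore a polynomial in $\kappa_n$ of degree at most $2m$ with tame coefficients.

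The sequence $\mathcal N_n/H_N$ is tame by Lemmas~\ref{lem-total} and~\ref{lem-phi}, and $\kappa_n/\omega_N$ is tame by~\eqref{eqn-kappa}. Hence
\[
\PP_N(\Pi)=c^{\lfloor m^2/2\rfloor}\sum_{\sigma\sim\Pi}F_\sigma(0)/H_N
\]
is a polynomial in $\omega_N$ of degree at most $2m$ with tame coefficients. Finally, $\PP_N(\Pi)$ and $\omega_N$ are rational numbers. Applying a $\QQ$-linear projection $\mathbb C\to\QQ$ to the coefficients of all the numerators preserves both the identity and the equality of the two limits. This gives $R_0$, $R_1$ and $R$.
\end{proof}

\section{Corollaries}
\label{sec:cor}

For each parity of $m$, the limits in Theorem~\ref{the-uniform} are a consistent family of probability distributions. Thus we have:

\begin{Corollary}\label{cor-limit}
Seen from its centre, a uniformly random HTSASM converges in distribution as $N\to\infty$ through odd values, and also through even values. The limits are random arrays indexed by $\mathbb Z^2$ and $(\mathbb Z+\frac12)^2$ respectively. In both, every event involving finitely many entries has its probability in $\QQ[\sqrt3/\pi]$.
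\end{Corollary}

We now work out the first new case in full. Formula~\eqref{eqn-entry} follows by adding the appropriate probabilities.

\begin{Corollary}\label{cor-two}
Let $\mathsf I=\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$ and $\mathsf J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. For all even $N\geq2$,
\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{|l|l|}
\hline
\hbox{Centre }\Pi&\PP_N(\Pi)\\
\hline
\mathsf I\ \hbox{ or }\ \mathsf J&\ds\frac{17-8\omega_N}{48}+\frac{3(1+2N)}{16(N^2-1)}\\
-\mathsf I\ \hbox{ or }\ {-\mathsf J}&\ds\frac{17-8\omega_N}{48}+\frac{3(1-2N)}{16(N^2-1)}\\
\mathsf I-\mathsf J\ \hbox{ or }\ \mathsf J-\mathsf I&\ds\frac{4\omega_N-1}{48}-\frac{3}{16(N^2-1)}\\
0&\ds\frac{4\omega_N-3}{8}-\frac{3}{8(N^2-1)}\\[1ex]
\hline
\end{array}
\]
\end{Corollary}

\begin{proof}
Divide every vertex weight by $c$, and divide $Z$ and $D$ of size $p$ by $c^{p^2}$. By~\eqref{eqn-ratios}, $Z_n=1,1,2,7,42,\ldots$ and $D_n=1,2,5,20,132,\ldots$ for $n=0,1,\ldots$.

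There are six inner boundaries. The boundary $\sigma_1$ admits the centres $\mathsf I$ and $\mathsf J$, and $\sigma_2$ admits $-\mathsf I$ and $-\mathsf J$. Two boundaries $\sigma_3^\pm$ admit $0$ and $\pm(\mathsf I-\mathsf J)$, and two boundaries $\sigma_4^\pm$ admit only $0$. Let $f_1,\ldots,f_4$ be the corresponding numbers of frames. By reflection and transposition they do not depend on the signs. Listing the $2$, $10$ and $140$ HTSASMs of orders $2$, $4$ and $6$ gives
\begin{equation}\label{tab-small}
\begin{array}{|c|cccc|}
\hline
n&f_1&f_2&f_3&f_4\\
\hline
0&1&0&0&0\\
1&2&0&1&1\\
2&22&4&15&14\\
\hline
\end{array}
\end{equation}

Regard each $F_\sigma$ as a sequence, indexed by $n$, of functions of $\x$ and $\y$. Take $\u=\v=\boldsymbol 0$, $z=1$ and $n=1$. Write $a,b$ for the weights at $(x,y)$, and use the subscripts $1$ and $2$ for those at $(x,0)$ and $(0,y)$. Then $F_{\sigma_2}=0$, and
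\begin{gather*}
F_{\sigma_1}=a\,a_1^2a_2^2+b\,b_1^2b_2^2,\\
\{F_{\sigma_3^\pm}\}=\{ab\,a_1a_2,\ ab\,b_1b_2\},\qquad
\{F_{\sigma_4^\pm}\}=\{ab\,a_1b_2,\ ab\,b_1a_2\}.
\end{gather*}
These five functions are linearly independent, and $F_{\sigma_2}\ne0$ for $n=2$. So the six sequences are independent for all $(\u,\v,z)$ near $(\boldsymbol 0,\boldsymbol 0,1)$.

Each of the six products in~\eqref{eqn-bilinear} is therefore a combination of the $F_\sigma$ with coefficients holomorphic there. If such a combination vanishes on a hyperplane then so do its coefficients, and its normal derivative there is again a combination of the $F_\sigma$. Apply this to
\[
W=Z(\x,u_1|\y,v_1)\,D(\x,u_2|\y,v_2;z),
\]
antisymmetrised in $\u$, and separately in $\v$. It follows that
\[
V=(\partial_{u_2}-\partial_{u_1}-\partial_{v_2}+\partial_{v_1})W\big|_{\u=\v=\boldsymbol 0}
\]
is such a combination. By Theorem~\ref{the-sym} it vanishes at $\ep=0$, so $\dot V$ is one too. By Lemma~\ref{lem-first}, the linear part of $\hat L$ is $\ep\,\omega_N(u-v)+O(\ep^2)$, while $\hat K$ has none. Thus $\dot V=2\omega_NZ_{n+1}D_{n+1}$ at $\x=\y=\boldsymbol 0$.

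We conclude that there are linear relations with coefficients independent of $n$, and we claim that they are
\begin{equation}\label{eqn-four}
\begin{array}{rcl}
Z_{n+1}D_{n+1}&=&2f_1+2f_2+4f_3+2f_4,\\
Z_{n+2}D_n&=&2f_1+5f_2+6f_3+4f_4,\\
Z_nD_{n+2}&=&5f_1+2f_2+6f_3+4f_4,\\
\omega_NZ_{n+1}D_{n+1}&=&2f_1+2f_2+4f_3+8f_4.
\end{array}
\end{equation}
The first counts all HTSASMs. For the others, take $n=1$ and $x=y=\pm\eta$. One of the $F_{\sigma_4^\pm}$ is then $1$, and the other five functions vanish. By Lemma~\ref{lem-ZD},
\[
Z(x,0,0|y,0,0)\,D(x|y;1)=Z(x|y)\,D(x,0,0|y,0,0;1)=2.
\]
The same lemma gives $W=1$ at $\u=\v=\boldsymbol 0$, $z=1$, and
\[
\frac VW=\Big(\partial_u\log(a+zb)(u,y)-\partial_v\log(a+zb)(x,v)\Big)_{u=v=0}=\frac2{\sqrt3}\Big(\frac1z-z\Big),
\]
so that $\dot V/2=4$. Adding over the two signs gives the coefficients $4$, $4$ and $8$ of $f_4$. The rows of~\eqref{tab-small} then give in turn the coefficients of $f_1$, $f_3$ and $f_2$, using $\omega_2=1$ and $\omega_4=\omega_6=8/5$.

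Finally, by~\eqref{eqn-ratios} and Lemma~\ref{lem-phi},
\[
\frac{Z_{n+2}D_n}{Z_{n+1}D_{n+1}}=\frac{3(3N+2)(3N-4)}{16(N^2-1)},\qquad
\frac{Z_nD_{n+2}}{Z_{n+1}D_{n+1}}=\frac{3(3N-2)(3N+4)}{16(N^2-1)}.
\]
Solving~\eqref{eqn-four} gives the table, whose rows are $f_1$, $f_2$, $f_3$ and $2f_3+2f_4$ divided by $Z_{n+1}D_{n+1}$.
\end{proof}

For instance $\omega_8=18/11$. Of the $5544$ HTSASMs of order $8$, exactly $732$, $204$, $624$ and $2424$ have centre $\mathsf I$, $-\mathsf I$, $\mathsf I-\mathsf J$ and $0$ respectively.

\section{Addendum}
\label{sec:add}

For general $\eta$ the polynomials $\pi_j$ are not classical, but their norms are known asymptotically. We quote Proposition~3.1 and Theorem~3.2 of~\cite{BL}, in a weakened form and in our notation.

\begin{Theorem}[Bleher and Fokin~\cite{BF}, Bleher and Liechty~\cite{BL}]\label{the-BL}
Let $0<\eta<\pi/2$. For each of the two weights of Section~\ref{sec:det} there is a constant $\theta$ such that $g_j=\mu\big(1+\theta/j+o(1/j)\big)$ as $j\to\infty$.
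\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{the-xi}]
For either weight write $\hat\phi_j=\sum_dc_d(j)T^d$, where $d$ is even and $c_0(j)=1$. Equation~\eqref{eqn-phirec} gives
\[
(j+d)c_d(j)-jc_d(j-1)=(j+1)\frac{g_{j+1}}{g_j}\,c_{d-2}(j+1)-(j+d-2)\,c_{d-2}(j).
\]
Suppose that $c_{d-2}(j)$ tends to a limit $c_{d-2}$, and put $e(j)=c_d(j)-c_{d-2}(j+1)$. Since $g_{j+1}/g_j=1+o(1/j)$, we find
\[
(j+d)e(j)-je(j-1)\ \longrightarrow\ (3-2d)\,c_{d-2}.
\]
Multiply by $(j+1)\cdots(j+d-1)$ and sum. The left-hand side telescopes, so that $e(j)\to(3-2d)c_{d-2}/d$. Hence $c_d(j)\to(3-d)c_{d-2}/d$. By induction, $\hat\phi_j$ tends coefficientwise to $(1+T^2)^{1/2}=1/\cos\mu u$. By~\eqref{eqn-Khat} and Theorem~\ref{the-BL}, both $\hat K$ and $\hat L|_{z=1}$ then tend coefficientwise to
\[
C(u,v)=\frac1{\cos\mu(u-v)} .
\]

The hypothesis on $\eta$ says that $e^{2\ii j\eta}\ne1$ for all odd $j$, so we may put $z=1$ in the coefficients of $\Phi_\sigma$. As in Section~\ref{sec:main}, take the constant term along a generic line through $\u=\v=\boldsymbol 0$, and denote it by $\mathrm{CT}$. It involves only finitely many Taylor coefficients, so $F_\sigma(0)/\mathcal N_n\to\mathrm{CT}\,\Phi_\sigma(C,C)$.

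The sum over all $\Pi$ of the quantities in~\eqref{eqn-prob} is at least a positive constant times $H_N$. By Lemma~\ref{lem-total} and Theorem~\ref{the-BL}, $H_N/\mathcal N_n$ has a positive limit. Therefore
\begin{equation}\label{eqn-xilimit}
\lim_{n\to\infty}\PP^\xi_{2n+m}(\Pi)=
\frac{\mathrm{wgt}(\Pi)\sum_{\sigma\sim\Pi}\mathrm{CT}\,\Phi_\sigma(C,C)}
{\sum_{\Pi'}\mathrm{wgt}(\Pi')\sum_{\sigma\sim\Pi'}\mathrm{CT}\,\Phi_\sigma(C,C)},
\end{equation}
and the denominator is positive.
\end{proof}

\end{document}
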